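\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Groups acting on even unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.}
A group of isometries of a quadratic space over a number field preserves an even unimodular lattice if and only if the space contains such a lattice, the group preserves some unimodular lattice, and its spinor norms have even valuation at all dyadic primes. This answers the analogue of the question of Gross and McMullen for irreducible abelian groups of any rank. We also show that the automorphism groups of non-zero positive definite even unimodular lattices are exactly the finite groups with a central involution.

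\section{Introduction}

Gross and McMullen \cite{GM} asked which irreducible polynomials are characteristic polynomials of automorphisms of even unimodular lattices. The answer was given by Bayer-Fluckiger and Taelman \cite{BT} and extended to lattices over number fields by Kirschmer \cite{Kirschmer}. The difficulty lies at the prime $2$. There \cite{BT} gives a spinor norm criterion for a single isometry of determinant $1$ over an unramified extension of $\Q_2$. The corresponding problem for permutation groups and doubly-even self-dual codes was solved by G\"unther and Nebe \cite{GN}. Here we solve the lattice problem for arbitrary groups, finite or infinite, and without restriction on the ramification of $2$.

Let $(V,Q)$ be a non-degenerate quadratic space over a number field $K$ with ring of integers $\OO$, and put $B(x,y):=Q(x+y)-Q(x)-Q(y)$. A full $\OO$-lattice $L$ in $V$ is \emph{even} if $Q(L)\subseteq\OO$, and \emph{unimodular} if it equals its dual lattice $L^{\#}$ with respect to $B$. The \emph{spinor norm} is the homomorphism $\theta:O(V)\to K^{\times}/K^{\times2}$ that sends the reflection along $v$ to $Q(v)$.

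\begin{theorem}\label{main}
A subgroup $G\leq O(V)$ preserves an even unimodular lattice in $V$ if and only if
\begin{itemize}
\item[(a)] $V$ contains an even unimodular lattice,
\item[(b)] $G$ preserves a unimodular lattice in $V$, and
\item[(c)] $\theta(g)$ has even valuation at every prime above $2$, for all $g\in G$.
\end{itemize}
\end{theorem}

In the question of Gross and McMullen only the module and the signature are given, and the form has to be found. Theorem \ref{abelian} solves this problem for all abelian groups that act irreducibly on a rational vector space of dimension greater than $1$. The cyclic case is the answer from \cite{BT}. For other modules we do not treat the problem of finding the form.

One may also ask that $G$ be the full automorphism group of the lattice. Even unimodular lattices with automorphism group $\{\pm1\}$ exist in large rank by Bannai \cite{Bannai} and in rank $32$ by Bacher \cite{Bacher}. Theorem \ref{full} shows that, after adding copies of one fixed quadratic module, conditions (a)--(c) are the only obstructions for any finite group containing $-1$. This has the following consequence.

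\begin{theorem}\label{inverse}
A finite group is the automorphism group of a non-zero positive definite even unimodular $\Z$-lattice if and only if it has a central involution. For any finite group $H$, the group $H\times\{\pm1\}$ occurs in every sufficiently large rank divisible by $8$.
\end{theorem}

To prove Theorem \ref{main} we take a maximal even $G$-invariant lattice $L$ over a dyadic field. Under condition (a), its discriminant module $L^{\#}/L$ turns out to be a quadratic space over the residue field, however ramified the field is (Proposition \ref{level}). The classification of anisotropic equivariant quadratic forms by Nebe and Parker \cite{NP} then leaves one obstruction, which the spinor norm detects. For Theorem \ref{inverse} we encode the Cayley graph of $G$ in a sublattice, and choose an even unimodular overlattice that has no further short vectors.

\section{Lattices with a group action}

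This section collects some well known facts; see \cite{Kneser} or \cite{OMeara}. The field $K$ is a number field or a finite extension of $\Q_p$, with ring of integers $\OO$. The group $G$ acts on $(V,Q)$ by isometries. A lattice $L$ is \emph{integral} if $L\subseteq L^{\#}$, so even lattices are integral. A \emph{$G$-lattice} is a $G$-invariant full lattice. If there is a $G$-lattice, then rescaling gives an even one. As all even overlattices of $L$ lie in $L^{\#}$, there is then also a maximal even $G$-lattice.

\begin{lemma}\label{over}
Let $L$ be an integral and $M$ a unimodular lattice in $V$. Then $M':=L+(M\cap L^{\#})$ is unimodular. If $L$ and $M$ are even, then so is $M'$.
\end{lemma}

\begin{proof}
Since $L\subseteq L^{\#}$, the modular law gives $(M')^{\#}=L^{\#}\cap(M+L)=M'$. The second claim follows from $Q(x+y)=Q(x)+Q(y)+B(x,y)$.
\end{proof}

\begin{lemma}\label{cancel}
Let $V$ and $W$ be quadratic $KG$-modules. If $W$ and $V\perp W$ contain even unimodular $G$-lattices, then so does $V$.
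\end{lemma}

\begin{proof}
Let $W^-$ denote $W$ with the negated form. There is an even unimodular $G$-lattice $M$ in $V\perp W\perp W^-$. The diagonal $D\leq W\perp W^-$ is totally isotropic and $G$-invariant. Hence $(M\cap D^{\perp})/(M\cap D)$ is an even unimodular $G$-lattice in $D^{\perp}/D\cong V$.
\end{proof}

Over a number field, the completions of a lattice may be changed arbitrarily at finitely many primes. Being even, unimodular or $G$-invariant can be checked on the completions.

\section{Two local invariants}

In this section and the next, $K$ is a finite extension of $\Q_p$ with normalised valuation $\nu$, prime element $\pi$ and residue field $\F$. We assume that $V$ contains a $G$-lattice.

For a simple self-dual $\F G$-module $S$ and an integral $G$-lattice $L$, let $\delta_S(V)\in\Z/2\Z$ be the parity of the multiplicity of $S$ as a composition factor of $L^{\#}/L$.

\begin{lemma}[cf.\ \cite{BT}]\label{delta}
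The parity $\delta_S(V)$ does not depend on $L$. In particular it vanishes if $V$ contains a unimodular $G$-lattice.
\end{lemma}

\begin{proof}
By taking intersections it suffices to compare $L$ with a $G$-sublattice $L'$. The composition factors of $(L')^{\#}/L^{\#}\cong\Hom_{\OO}(L/L',K/\OO)$ are the duals of those of $L/L'$. So $S$ occurs equally often in these two modules.
\end{proof}

The second invariant is the parity of $\nu\circ\theta$. The following fact is classical.

\begin{lemma}\label{spinor}
Let $p=2$ and let $M$ be an even unimodular lattice. Then $\nu(\theta(g))$ is even for all $g\in\Aut(M)$.
\end{lemma}

\begin{proof}
The form $B$ is alternating and non-degenerate on $M/\pi M$, so $M$ has even rank. Therefore the Clifford algebra $C(M)$ is an Azumaya algebra over the local ring $\OO$, and all its automorphisms are inner (see \cite{Knus}).

Write $g$ as the product of the reflections along $v_1,\ldots,v_r\in V$ and put $\gamma:=v_1\cdots v_r\in C(V)$. Conjugation by $\gamma$ induces $(-1)^rg$ on $V$, so it preserves $C(M)$. Hence $\gamma=\lambda u$ with $\lambda\in K^{\times}$ and $u\in C(M)^{\times}$. Let $^{t}$ be the anti-automorphism of $C(V)$ that fixes $V$ pointwise. Then
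$$Q(v_1)\cdots Q(v_r)=\gamma\gamma^{t}=\lambda^2uu^{t},$$
and $uu^{t}\in K\cap C(M)^{\times}=\OO^{\times}$.
\end{proof}

\section{Maximal even $G$-lattices}

Now let $p=2$. A \emph{quadratic $\F G$-module} is a finite $\F G$-module with an invariant quadratic form whose associated bilinear form is non-degenerate. It is \emph{anisotropic} if the quadratic form does not vanish identically on any non-zero submodule.

The existence of a $G$-lattice as in the next proposition can also be seen from the action of $G$ on the affine building (cf.\ \cite{AN}). We give a direct argument.

\begin{proposition}\label{level}
Assume that $V$ contains an even unimodular lattice, and let $L$ be a maximal even $G$-lattice. Then $\pi Q(L^{\#})\subseteq\OO$, and
$$T:=L^{\#}/L,\qquad q(x+L):=\pi Q(x)+\pi\OO$$
is an anisotropic quadratic $\F G$-module. The underlying quadratic space over $\F$ is hyperbolic.
\end{proposition}

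\begin{proof}
By Lemma \ref{over} there is an even unimodular lattice $M$ with $L\subseteq M\subseteq L^{\#}$. It need not be $G$-invariant. Let $r\geq0$ be minimal with $\pi^rQ(L^{\#})\subseteq\OO$, and suppose that $r\geq2$.

As $2r-2\geq r$, the $G$-lattice $L+\pi^{r-1}L^{\#}$ is even and hence equal to $L$. So $\pi^{r-1}B(L^{\#},L^{\#})\subseteq\OO$, and the map
$$\varphi:L^{\#}\to\F,\qquad x\mapsto\pi^rQ(x)+\pi\OO$$
is additive. It is non-zero and $G$-invariant, it vanishes on $M$, and $\varphi(ax)=a^2\varphi(x)$ for $a\in\OO$. The field $\F$ is perfect of characteristic $2$, so $\sqrt{\varphi}$ is $\OO$-linear. Hence there is $w\in L\setminus\pi L$, unique modulo $\pi L$, such that
$$\sqrt{\varphi(x)}=B(w,x)+\pi\OO\quad\mbox{for all }x\in L^{\#}.$$
Put $y:=\pi^{-1}w\notin L$. By uniqueness $gy-y\in L$ for all $g\in G$. From $\varphi(M)=0$ we get $y\in M^{\#}=M$. So $L+\OO y\subseteq M$ is an even $G$-lattice that properly contains $L$, a contradiction.

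Thus $r\leq1$. This gives $\pi L^{\#}\subseteq L$, and $q$ is well defined and non-degenerate. The preimage of a submodule on which $q$ vanishes is an even $G$-lattice, so $T$ is anisotropic. Finally $q$ vanishes on the subspace $M/L=(M/L)^{\perp}$, so the quadratic space $T$ is hyperbolic.
\end{proof}

The structure of such modules is known.

\begin{theorem}[Nebe and Parker, {\cite[Section 4]{NP}}]\label{NP}
An anisotropic quadratic $\F G$-module is of the form $T_0\perp T_1$. Here $T_0$ is a sum of pairwise non-isomorphic simple quadratic modules. The module $T_1$ is zero, or trivial of dimension $2$, or it has a fixed vector $e\neq0$ such that $e^{\perp}/\langle e\rangle$ is a sum of pairwise non-isomorphic, non-trivial, self-dual simple modules that carry no non-zero invariant quadratic form.
\end{theorem}

The theorem is stated in \cite{NP} for finite groups. This suffices, because $G$ acts through a finite quotient. We use it in the following form.

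\begin{corollary}\label{factors}
In an anisotropic quadratic $\F G$-module, every non-trivial composition factor is self-dual and occurs once. The trivial module occurs at most twice.
\end{corollary}

\section{The criterion}

\begin{theorem}\label{local}
Let $K$ be a finite extension of $\Q_2$ and assume that $V$ contains a $G$-lattice. Then $V$ contains an even unimodular $G$-lattice if and only if
\begin{itemize}
\item[(a)] $V$ contains an even unimodular lattice,
\item[(b$'$)] $\delta_S(V)=0$ for all non-trivial simple self-dual $\F G$-modules $S$, and
\item[(c)] $\nu(\theta(g))$ is even for all $g\in G$.
\end{itemize}
In this case every maximal even $G$-lattice is unimodular.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemmas \ref{delta} and \ref{spinor}. Assume that they hold, and let $L$ and $T$ be as in Proposition \ref{level}. By (b$'$) and Corollary \ref{factors}, all composition factors of $T$ are trivial and $\dim T\leq2$. We have to show that $T=0$.

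Otherwise $T$ is a hyperbolic plane. The preimages of its two isotropic lines are even unimodular lattices $M_1$ and $M_2$. As $T$ is anisotropic, some $g\in G$ interchanges them. Choose $x_i\in M_i\setminus L$ and put $y:=x_1+x_2$. Then $q(y+L)\neq0$, so $\nu(Q(y))=-1$ and $Q(y)^{-1}y\in\pi L^{\#}\subseteq L$. Hence the reflection
$$s:v\mapsto v-B(v,y)Q(y)^{-1}y$$
preserves $L$. On $T$ it induces the reflection along $y+L$, which interchanges the two isotropic lines. So $sg\in\Aut(M_1)$. By Lemma \ref{spinor},
$$\nu(\theta(g))\equiv\nu(Q(y))\equiv1\pmod 2,$$
contradicting (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Lemma \ref{spinor}. Conversely, let $M$ be a unimodular $G$-lattice. Its completions at the odd primes are even. At each dyadic prime, Lemma \ref{delta} and Theorem \ref{local} provide an even unimodular $G$-lattice. Replace the dyadic completions of $M$ by these lattices.
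\end{proof}

\begin{corollary}
Let $G\leq O(V)$ preserve a unimodular lattice, and let $V$ contain an even unimodular lattice. Then $G$ preserves an even unimodular lattice if it has no subgroup of index $2$, or if it is generated by elements each of which preserves some even unimodular lattice.
\end{corollary}

\begin{proof}
At each dyadic prime, $\nu\circ\theta$ is a homomorphism $G\to\Z/2\Z$. It is trivial in both cases.
\end{proof}

\begin{remark}
Condition (c) does not follow from (a) and (b). The space $\Q^8$ with the standard scalar product $B$ contains $E_8$, and $G=\Aut(\Z^8)$ satisfies (b). But a change of sign in one coordinate has spinor norm $1/2$.
\end{remark}

\section{Irreducible abelian groups}

An abelian group of isometries that preserves a lattice and acts irreducibly on a rational quadratic space of dimension greater than $1$ is of the following form. There is a number field $E$ of degree $2n$ with a non-trivial involution $x\mapsto\bar x$. The group $G$ consists of units $u\in\OO_E^{\times}$ with $u\bar u=1$, spans $E$, and acts on $E$ by multiplication.

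Let $E_0$ be the fixed field and write $E=E_0(\sqrt d)$. The non-degenerate $G$-invariant symmetric bilinear forms on $E$ are
$$B_{\lambda}(x,y):=\Tr_{E/\Q}(\lambda x\bar y),\qquad\lambda\in E_0^{\times}.$$
Let $n-m$ be the number of real places of $E_0$ at which $d$ is negative. For a homomorphism $\epsilon:G\to\{\pm1\}$, let $\fa_{\epsilon}$ be the non-zero ideal of $\OO_E$ generated by all $u-\epsilon(u)$, $u\in G$.

\begin{theorem}\label{abelian}
Let $r+s=2n$. There is a form $B_{\lambda}$ of signature $(r,s)$ for which $E$ contains an even unimodular $G$-lattice if and only if
\begin{itemize}
\item[(i)] $r\equiv s\pmod 8$, $\ r,s\geq m$, and $r\equiv m\pmod 2$,
\item[(ii)] $\Nm_{E_0/\Q}(d)$ is a square,
\item[(iii)] for every $\epsilon$, the odd part of the norm of $\fa_{\epsilon}$ is a square, and
\item[(iv)] $\Nm_{E/\Q}(1+u)$ has even $2$-adic valuation for all $u\in G\setminus\{-1\}$.
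\end{itemize}
\end{theorem}

If $G$ is generated by one element with minimal polynomial $f$, then (ii)--(iv) say that $|f(1)|$, $|f(-1)|$ and $(-1)^nf(1)f(-1)$ are squares. These are the conditions of \cite{GM} and \cite{BT}. The passage from local to global below follows \cite{BT}.

\begin{proof}
We begin with four observations.

(1) The form $B_{\lambda}$ is the transfer to $\Q$ of the binary form $\langle2\lambda,-2\lambda d\rangle$ over $E_0$. So its discriminant $(-1)^n\det B_{\lambda}$ is $\Nm_{E_0/\Q}(d)$ modulo squares. The signatures that occur are those with $r,s\geq m$ and $r\equiv m\pmod2$.

(2) By the formula of Zassenhaus \cite{Zassenhaus}, $\theta(u)=\det((1+u)/2)=\Nm_{E/\Q}(1+u)$ modulo squares for $u\neq-1$. Moreover $\theta(-1)=\det B_{\lambda}$. So if (ii) holds, then (iv) is equivalent to condition (c).

(3) Let $\fP$ be a prime of $E$ that is ramified over $E_0$. Then $u\equiv\bar u$ and hence $u\equiv\pm1\pmod{\fP}$ for $u\in G$. So $G$ acts on $\OO_E/\fP$ by a character $\epsilon_{\fP}:G\to\{\pm1\}$ if $\fP$ is odd, and trivially if $\fP$ is dyadic.

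(4) For an odd prime $p$, let $f(p,\epsilon)$ be the sum of the degrees $[\OO_E/\fP:\F_p]$ over all $\fP\mid p$ that are ramified over $E_0$ and have $\epsilon_{\fP}=\epsilon$. For such a prime, a non-zero element $x=u-\epsilon(u)$ satisfies $\bar x/x=-\epsilon(u)\bar u\equiv-1\pmod{\fP}$, so its valuation is odd. Hence $\fP$ divides $\fa_{\epsilon}$ to an odd power. The other ramified primes above $p$ do not divide $\fa_{\epsilon}$. As $\bar\fa_{\epsilon}=\fa_{\epsilon}$, the split and inert primes contribute a square to the norm. So (iii) says that all $f(p,\epsilon)$ are even.

\smallskip
\emph{Necessity.} An even unimodular lattice has $r\equiv s\pmod8$ and determinant $(-1)^s=(-1)^n$. This gives (i) and (ii), and (iv) follows from Theorem \ref{main}.

For (iii), let $L$ be an ideal of $\OO_E$ that is an integral lattice. Then $L^{\#}/L\cong\OO_E/\mathfrak c$ with $\mathfrak c=\lambda L\bar L\mathfrak D$, where $\mathfrak D$ is the different of $E$. The ideal $\mathfrak c$ is stable under the involution and has odd exponent at each odd prime that is ramified over $E_0$. Counting as in (4), we find that the one-dimensional $\F_pG$-module $\epsilon$ has multiplicity congruent to $f(p,\epsilon)$ modulo $2$ in $L^{\#}/L$. This multiplicity is even by Lemma \ref{delta}.

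\smallskip
\emph{Sufficiency.} We choose $\lambda_w\in E_{0,w}^{\times}$ for every place $w$ of $E_0$. For each $p\leq\infty$ these elements define a quadratic $\Q_pG$-module $V_p$ on $E\otimes\Q_p$. By (ii) it has even dimension and trivial discriminant. For forms with these two properties, the Clifford invariant $\cl$ is additive and takes transfer to corestriction \cite{Arason}. Corestriction preserves local invariants. Applying this to $\langle-2\rangle\otimes\langle1,-\lambda_w\rangle\otimes\langle1,-d\rangle$ we get
\begin{equation}\label{clifford}
\cl(V_p)=\cl_p(B_1)+\sum_{w\mid p}(\lambda_w,d)_w\quad\mbox{in }\Z/2\Z ,
\end{equation}
with Hilbert symbols written additively.

At the infinite places we choose the $\lambda_w$ so that $V_{\infty}$ has signature $(r,s)$. Then $\cl(V_{\infty})=0$ by (i). At a finite place we start with a generator $\lambda_w$ of the inverse different of $E_{0,w}$. If $w$ is unramified in $E$, then the maximal order of $E\otimes_{E_0}E_{0,w}$ is even and unimodular.

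Let $p$ be odd. For each $w\mid p$ that ramifies in $E$, the discriminant module of the maximal order is $\fP^{-1}/\OO_E$. Multiplying $\lambda_w$ by a unit multiplies the determinant of this quadratic $\F_p$-space by the norm of the residue of that unit. The sum of the spaces on which $G$ acts by $\epsilon$ has even dimension $f(p,\epsilon)$, so we can make it hyperbolic. All its subspaces are $G$-invariant. Hence $V_p$ contains a unimodular $G$-lattice.

Let $p=2$. If no $w\mid2$ ramifies in $E$, there is nothing to do. Otherwise we multiply one ramified $\lambda_w$ by a local non-norm if necessary, so that $\cl(V_2)=0$ by \eqref{clifford}. Then $V_2$ is hyperbolic, which gives condition (a) of Theorem \ref{local}. The unramified places contribute a unimodular $G$-lattice, and by (3) the ramified ones contribute only trivial composition factors. So (b$'$) holds, and (c) holds by (2). Hence $V_2$ contains an even unimodular $G$-lattice.

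An even unimodular $\Z_p$-lattice of even rank and trivial discriminant is hyperbolic. So $\cl(V_p)=0$ for all $p\leq\infty$. Summing \eqref{clifford} over $p$ and using reciprocity for $B_1$ gives $\sum_w(\lambda_w,d)_w=0$, where almost all terms vanish. By \cite[71:19]{OMeara} there is $\lambda\in E_0^{\times}$ such that $\lambda/\lambda_w$ is a local norm for all $w$. The completions of $(E,B_{\lambda})$ are then $G$-isometric to the $V_p$. The $G$-lattice $\OO_E$ is even and unimodular at almost all primes, and we change it at the remaining ones.
\end{proof}

\section{Lattices with a given automorphism group}

Let $G$ be a finite group with a central involution $z$. Put $R:=\Z G/(1+z)\Z G$ and write $\bar g$ for the image of $g\in G$. We declare the $\bar g$, for $g$ in a transversal of $G/\langle z\rangle$, to be an orthonormal basis. Then $E_8\otimes R$ is an orthogonal sum of $|G|/2$ copies of $E_8$. The group $G$ acts faithfully on it by left multiplication, and $z$ acts as $-1$. Put $W:=\Q\otimes E_8\otimes R$. The \emph{norm} of a vector $x$ is $B(x,x)$.

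\begin{theorem}\label{full}
Let $V$ be a positive definite quadratic $\Q G$-module, possibly zero, on which $z$ acts as $-1$. The following are equivalent.
\begin{itemize}
\item[(i)] The image of $G$ in $O(V)$ satisfies conditions (a)--(c) of Theorem \ref{main}.
\item[(ii)] For some $k\geq1$, the space $V\perp W^k$ contains an even unimodular lattice $L$ with $\Aut(L)=G$.
\item[(iii)] For every $\mu>0$ and all sufficiently large $k$, the space $V\perp W^k$ contains an even unimodular lattice $L$ of minimum at least $\mu$ with $\Aut(L)=G$.
\end{itemize}
\end{theorem}

Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{cancel} and Theorem \ref{main}. So assume (i). By Theorem \ref{main} there is an even unimodular $G$-lattice $\Lambda_0$ in $V$. For $k\geq3$ put
$$\Lambda:=\Lambda_0\perp\Lambda_1\perp\ldots\perp\Lambda_k,\qquad\Lambda_i:=E_8\otimes R\quad(1\leq i\leq k).$$
We call the $\Lambda_i$, $0\leq i\leq k$, the \emph{blocks} of $\Lambda$. The construction below combines Cayley graphs, as used by Frucht \cite{Frucht}, with Kneser's neighbour method \cite{Kneser} and an averaging argument of Minkowski--Hlawka type.

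\subsection{A sublattice with automorphism group $G$}

Let $\rho\in E_8$ be a Weyl vector. It is primitive of norm $620$ and has trivial stabiliser in $\Aut(E_8)$. For $1\leq i\leq k$ and $g\in G$ put $v(i,g):=\rho\otimes\bar g\in\Lambda_i$. Then $v(i,zg)=-v(i,g)$, and otherwise distinct vectors $v(i,g)$ are orthogonal.

Let $\mathcal F$ be the following list of $G$-invariant sublattices of $\Lambda$, which are not of full rank. In each case $g$ runs through $G$.
\begin{align*}
F_{\rm zero}&:=0,\\
F_{\rm all}&:=\langle v(i,g)\mid1\leq i\leq k\rangle,\\
F_{\rm odd}&:=\langle v(i,g)+2v(i+1,g)\mid1\leq i<k,\ i\mbox{ odd}\rangle,\\
F_{\rm even}&:=\langle v(i,g)+2v(i+1,g)\mid1\leq i<k,\ i\mbox{ even}\rangle,\\
F(s)&:=\langle v(1,g)+2v(2,gs)\rangle\quad\mbox{for each }s\in G,\\
F[e]&:=\langle v(1,g)+ge\rangle\quad\mbox{for each $e$ in a fixed basis of }\Lambda_0 .
\end{align*}
The length of the list does not depend on $k$. Each member projects isomorphically onto a primitive sublattice of a sum of blocks, so it is primitive in $\Lambda$.

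\begin{lemma}\label{rigid}
An element $\gamma\in\Aut(\Lambda)$ that stabilises every $F\in\mathcal F$ lies in $G$.
\end{lemma}

\begin{proof}
The listed generators of $F_{\rm all}$, $F_{\rm odd}$, $F_{\rm even}$ and $F(s)$ are exactly the minimal vectors of these lattices. So $\gamma$ permutes the $v(i,g)$ and respects the arrows $v(i,g)\to v(i+1,g)$. The arrows form disjoint directed paths with $k$ vertices each. Hence $\gamma v(i,g)=v(i,\phi(g))$ for a permutation $\phi$ of $G$. As $\gamma$ stabilises $F(s)$, we get $\phi(gs)=\phi(g)s$ for all $g,s\in G$. After multiplying $\gamma$ by $\phi(1)^{-1}$ we may therefore assume that it fixes all $v(i,g)$.

A positive definite lattice has a unique decomposition into orthogonally indecomposable summands \cite[105:1]{OMeara}. So $\gamma$ stabilises each summand $E_8\otimes\bar g$ of $\Lambda_1,\ldots,\Lambda_k$. It fixes $\rho\otimes\bar g$ and hence acts trivially on this summand. In particular it stabilises $\Lambda_0$. For a basis vector $e$ of $\Lambda_0$ we obtain
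$$\gamma e-e=(\gamma-1)(v(1,1)+e)\in F[e]\cap\Lambda_0=0 .$$
So $\gamma=1$.
\end{proof}

Fix a number $c\geq1$, independent of $k$, such that $\Lambda$ and all $F\in\mathcal F$ are generated by vectors of norm at most $c$. We choose distinct primes $p_F\geq\mu$ for $F\in\mathcal F$, independent of $k$, such that
\begin{itemize}
\item[(P1)] $p_F$ divides neither $620$ nor the determinant of $F$, and
\item[(P2)] every vector of norm at most $c$ in $F+p_F\Lambda$ lies in $F$.
\end{itemize}
Such primes exist. Indeed the pair $(\Lambda,F)$ is an orthogonal sum of pairs $(\Lambda',F')$, where $\Lambda'$ consists of one or two blocks. Up to isometry these pairs come from a finite set that does not depend on $k$. It suffices to satisfy (P1) and (P2) for each of them. The finitely many vectors of norm at most $c$ in $\Lambda'\setminus F'$ are non-zero in the free abelian group $\Lambda'/F'$, so they are divisible there by only finitely many primes.

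Put $P:=\prod_Fp_F$ and
$$N:=P\Lambda+\sum_{F\in\mathcal F}\frac{P}{p_F}\,F .$$
We denote completions by a subscript. For $p=p_F$, condition (P1) gives $\Lambda_p=F_p\perp F_p^{\perp}$ and
\begin{equation}\label{Np}
N_p=F_p+p\Lambda_p=F_p\perp pF_p^{\perp}.
\end{equation}
At all other primes $N_p=\Lambda_p$.

\begin{lemma}\label{N}
The lattice $N$ is generated by vectors of norm at most $cP^2$, has minimum at least $\mu$, and satisfies $\Aut(N)=G$.
\end{lemma}

\begin{proof}
The first claim is clear. The second follows from $N\subseteq p\Lambda$, where $p$ is the prime attached to $F_{\rm zero}$. By \eqref{Np} we have
$$\Lambda=N^{\#}\cap P^{-1}N\quad\mbox{and}\quad N+p_F\Lambda=F+p_F\Lambda .$$
So an automorphism of $N$ stabilises $\Lambda$ and every $F+p_F\Lambda$. By (P2) it stabilises every $F$, and Lemma \ref{rigid} applies.
\end{proof}

\subsection{Unimodular overlattices without new short vectors}

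\begin{lemma}\label{random}
Let $p=p_F$ for some $F\in\mathcal F$. There is a probability distribution on the unimodular $G$-lattices $L_p$ with $N_p\subseteq L_p\subseteq p^{-1}\Lambda_p$ such that each $v\in\Q_p\Lambda_p\setminus N_p$ lies in $L_p$ with probability at most $p^{1-k}$.
\end{lemma}

\begin{proof}
By (P1) the prime $p$ is odd, and the orthogonal complement of $\rho$ in $\Z_p\otimes E_8$ is unimodular of rank $7$. So it contains isotropic vectors $a,b$ with $B(a,b)=1$. Let $X$ and $Y$ be the sums of the $k$ copies of $a\otimes R_p$ and of $b\otimes R_p$, respectively. They are totally isotropic, dual to each other, and orthogonal to $F_p$. Hence
$$\Lambda_p=F_p\perp(X\oplus Y)\perp Z$$
for a unimodular $G$-lattice $Z$. Put $M:=F_p\perp(p^{-1}X\oplus pY)\perp Z$. This is a unimodular $G$-lattice between $N_p$ and $p^{-1}\Lambda_p$.

Let $\alpha\in\Hom_G(X,Z)$, and let $\beta\in\Hom_G(X,Y)$ satisfy $B(\beta x,x')=-B(x,\beta x')$ for all $x,x'\in X$. Define $\alpha^*:Z\to Y$ by $B(\alpha^*w,x)=B(w,\alpha x)$. Write vectors as $v=f+x+w+y$ with components in the $\Q_p$-spans of $F_p$, $X$, $Z$ and $Y$, and put
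$$u(v):=f+x+(w+\alpha x)+\Bigl(y-\alpha^*w-\tfrac12\alpha^*\alpha x+\beta x\Bigr).$$
A direct calculation shows that $u$ is a $G$-equivariant isometry of $\Lambda_p$. It fixes $F_p$ pointwise and so stabilises $N_p$. We choose $\alpha$ and $\beta$ independently according to Haar measure and put $L_p:=u^{-1}(M)$. Let $v\notin N_p$.

Assume first that $x\notin pX$. For fixed $\alpha$, the condition $u(v)\in M$ prescribes the class of $\beta x$ modulo $pY$. The map $\beta\mapsto\beta x+pY$ is additive, so it suffices to show that its image has at least $p^{k-1}$ elements. Choose $i$ such that the $i$-th component $a\otimes x_i$ of $x$ has $x_i\notin pR_p$. For $j\neq i$, define $\beta_j$ as follows: it sends $a\otimes r$ in block $i$ to $b\otimes r$ in block $j$, sends $a\otimes r$ in block $j$ to $-b\otimes r$ in block $i$, and is zero on the other blocks. These are admissible choices of $\beta$. The $j$-th component of $\sum_lt_l\beta_lx$ is $t_j\,b\otimes x_i$. So the coefficients $t_l\in\{0,\ldots,p-1\}$ give $p^{k-1}$ different classes.

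Now assume that $x\in pX$. Then $u(v)\in M$ if and only if $f\in F_p$, $w\in Z$ and $y-\alpha^*w\in pY$. If $w\in pZ$, these conditions imply $v\in N_p$, which was excluded. So we may assume $w\in Z\setminus pZ$. Choose $w'\in Z$ with $B(w,w')=1$. The module $X$ is free over $R_p$ with basis $a_1,\ldots,a_k$, where $a_j$ is $a\otimes\bar1$ in block $j$. As $z$ acts on $Z$ as $-1$, for any $t_1,\ldots,t_k\in\Z_p$ there is an $\alpha$ with $\alpha a_j=t_jw'$. Then $B(\alpha^*w,a_j)=t_j$. So the image of the additive map $\alpha\mapsto\alpha^*w+pY$ has at least $p^k$ elements, and the probability is at most $p^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
It remains to deduce (iii) from (i). Choose $L_p$ at random as in Lemma \ref{random} for each $p\mid P$, and put $L_p:=\Lambda_p$ for the other primes. As $P$ is odd, this defines an even unimodular $G$-lattice $L$ with $N\subseteq L\subseteq P^{-1}\Lambda$.

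Let $\mathcal S$ be the set of vectors of norm at most $cP^2$ in $P^{-1}\Lambda\setminus N$. Such a vector has non-zero components in at most $cP^4$ blocks. The number of possibilities for each component is bounded independently of $k$. So $|\mathcal S|$ is bounded by a polynomial in $k$.

Each $v\in\mathcal S$ lies outside $N_p$ for some $p\mid P$, and therefore belongs to $L$ with probability at most $2^{1-k}$. For large $k$ we have $2^{1-k}|\mathcal S|<1$, so some $L$ contains no element of $\mathcal S$.

For this $L$, the vectors of norm at most $cP^2$ generate $N$. By Lemma \ref{N}, the minimum of $L$ is at least $\mu$ and
$$G\leq\Aut(L)\leq\Aut(N)=G.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The automorphism group of a non-zero lattice contains the central involution $-1$. The converse is Theorem \ref{full} with $V=0$.

For $G=H\times\langle z\rangle$ we have $\dim W=8|H|$. Apply Theorem \ref{full} to $V=\Q\otimes E_8^{\,j}$ for $0\leq j<|H|$, with $H$ acting trivially and $z$ acting as $-1$. The ranks $8j+8k|H|$ cover all large multiples of $8$.
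\end{proof}

\end{document}
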